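\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Polynomial time decodable codes for the binary deletion channel\\ with a small gap to capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the binary deletion channel with deletion probability $p$, efficient codes with rate within any \emph{fixed} $\eps>0$ of capacity are known. We give codes with rate within $\eps$ of capacity and block length $\poly(1/\eps)$. For small $p$ and all $\eps\ge 2^{-c/(p\log(1/p))}$, where $c>0$ is an absolute constant, they are constructed, encoded and decoded in time $\poly(1/\eps)$. In the same range we compute the capacity itself to within $\eps$ in time $\poly(1/\eps)$. For every $p$, we obtain polynomial time codes of length $N$ with gap $O(\log\log N/\log N)$. For every $p$ and every fixed gap, we also obtain linear time encoding and decoding with exponentially small error probability.
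\end{abstract}

\section{Introduction}

We study how quickly explicit and efficient codes can approach the capacity of the binary deletion channel. A family of codes is \emph{explicit} if a deterministic algorithm builds its encoder and decoder in time polynomial in the block length $N$. It is \emph{efficient} if the encoder and decoder run in time polynomial in $N$. The \emph{binary deletion channel} $\mathrm{BDC}_p$ drops each input bit independently with probability $p$ and outputs the remaining bits in order, without their positions. Its capacity $C(p)$ is not known for any $p\in(0,1)$.

Guruswami and Li~\cite{GL19} gave explicit and efficient codes of rate $(1-p)/120$ for every $p$, with encoding time $O(N)$ and decoding time $O(N^2)$. Con and Shpilka~\cite{CS22} raised the rate to $(1-p)/16$. Rate $C(p)-\eps$, for any fixed $\eps>0$, has been reached by Tal, Pfister, Fazeli and Vardy~\cite{TPFV22} with polar codes, and by Rubinstein~\cite{Rub22} and Pernice, Li and Wootters~\cite{PLW22} with concatenated codes. The codes of~\cite{PLW22} have encoding time $O(N)$, decoding time $N\poly(\log N)$ and error probability $2^{-\Omega(N)}$.

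These three results treat $\eps$ as a constant. The concatenated constructions need an inner code that is already close to capacity, which~\cite{PLW22} finds by exhaustive search. The analysis in~\cite{TPFV22} fixes an input process and lets $N$ tend to infinity. More is known for memoryless symmetric channels, where polar codes have block length and complexity polynomial in $1/\eps$~\cite{GX15,HAU14}. An analogue for deletions faces an additional obstacle: one needs an input distribution that is within $\eps$ of optimal and has a short description. The standard approach optimizes over words of length about $1/\eps$, and so uses exponentially many parameters. For small $p$, Kanoria and Montanari~\cite{KM13} found an explicit input that is within $p^{3-o(1)}$ of optimal. To our knowledge, no method of cost $\poly(1/\eps)$ was known to go below that order.

We obtain complexity polynomial in $1/\eps$ for gaps down to $2^{-\Omega(1/(p\log(1/p)))}$, which is below every power of $p$. Here $h$ denotes the binary entropy function.

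\begin{theorem}\label{thm:main}
There are absolute constants $a,c>0$ with the following property. For all $p\in(0,1)$, $\eps\in(0,\frac12)$ and $N\ge \eps^{-a}$, there is a binary code of block length $N$ that (1) has rate at least $C(p)-\eps$, (2) has average error probability at most $2^{-N^{1/28}}$ on $\mathrm{BDC}_p$, and (3) is constructed, encoded and decoded by deterministic algorithms in time
\[
\begin{cases}
\poly(N) & \text{if } p\le\frac12 \text{ and } \eps\ge 2^{-c/h(p)},\\[2pt]
2^{O(\eps^{-1}\log(1/\eps))}\poly(N) & \text{in all cases.}
\end{cases}
\]
The degrees of the polynomials and the constant in the exponent are absolute. In the first case, $C(p)$ can also be computed to within $\eps$ in deterministic time $\poly(1/\eps)$.
\end{theorem}

So for small $p$ there are explicit and efficient codes of rate $C(p)-N^{-1/a}-2^{-c/h(p)}$, and for every $p$ there are explicit and efficient codes of rate $C(p)-O(\log\log N/\log N)$. We do not prove a bound of $\poly(1/\eps)$ on the running time when $p$ is fixed and $\eps\to0$, and we have not optimized any constants.

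When $\eps$ is fixed, we also remove the polylogarithmic factor from the decoding time of~\cite{PLW22}.

\begin{theorem}\label{thm:linear}
Fix $p\in(0,1)$ and $\eps>0$. There is an explicit family of binary codes that (1) has rate at least $C(p)-\eps$, (2) has error probability $2^{-\Omega(N)}$ on $\mathrm{BDC}_p$ for every message, and (3) is encoded and decoded in time $O(N)$.
\end{theorem}

\subsection{Other related work}

Dobrushin~\cite{Dob67} expressed $C(p)$ as a limit of mutual informations. Mitzenmacher and Drinea~\cite{MD06} proved $C(p)\ge(1-p)/9$, and Rubinstein and Con~\cite{RC23} improved the constant to $0.1221$. Aghajan and Duman~\cite{AD26} give further lower bounds for large $p$. Numerical upper bounds appear in~\cite{FD10,RC23,PR26}, and Soysal~\cite{Soy26} shows $C(p)\le(1-p)/4$ for $p\ge0.65$. Papailiopoulos~\cite{Pap26} determines $C(p)$ to within $0.01$ for all $p$. As $p\to0$, the leading term of $1-C(p)$ is $h(p)$~\cite{KMS10,KM13}.

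Codes for worst-case deletions also work on $\mathrm{BDC}_p$. The efficient codes of~\cite{CJLW18,Hae19} have rate $1-O(p\log^2(1/p))$, so their gap to capacity is $O(p\log^2(1/p))$.

The closest result on polynomial gap for channels with memory is by Guruswami, Nakkiran and Sudan~\cite{GNS19}. They treat additive hidden Markov noise, for which the uniform input is optimal and synchronization is never lost.

\subsection{Our approach}

For small $p$ we design the \emph{output} of the channel and then solve for the input. Up to a small error, the information rate of any input is at most $(1-p)$ times the entropy rate of the output, plus the mean of a function of $O(\log(1/\eps))$ consecutive output bits. The bound is tight for inputs that are locally close to uniform. A Markov chain with $\poly(1/\eps)$ states maximizes it. We pass this chain through a formal deletion channel with the negative deletion probability $-p/(1-p)$. This gives a signed measure with the same number of states, and we prove that it is in fact a probability measure.

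Finding a capacity by inverting the channel and checking positivity goes back to Muroga~\cite{Mur53} for memoryless channels. Cheraghchi~\cite{Che19} uses a related inversion on run lengths to prove upper bounds for deletions. The generating function we invert is familiar from trace reconstruction~\cite{DOS17,NP17}, and the conditional entropy of the deletion pattern is also central in~\cite{KM13}.

We then turn any input with few states into a code, at polynomial cost. This part combines known tools. Polar codes with buffers and trellis decoding were used for deletions in~\cite{TPFV22}. Our buffers, and the way we locate them, are Rubinstein's~\cite{Rub22}. We polarize the columns of a matrix with independent rows, as in~\cite{GNS19}, and shape the input as Honda and Yamamoto do~\cite{HY13}. The resulting scheme needs a random seed shared by the two parties. Following Ahlswede~\cite{Ahl78}, we transmit a few seeds and reuse them. We take the seeds from the message, so the final code is deterministic.

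Theorem~\ref{thm:linear} is proved separately, by a concatenation with buffers of zeros as in~\cite{GL19,PLW22}. Its inner codewords have logarithmic length and carry addresses, as in Schulman and Zuckerman~\cite{SZ99}, so the outer code only has to correct substitutions.

\section{Preliminaries}\label{sec:prelim}

\textbf{General Notation.}
Logarithms are in base $2$, and $q=1-p$. We write $x_i^j$ for $x_i\cdots x_j$ and $x_{<j}$ for $x_1^{j-1}$. The all-ones column vector is $\one$. The norm $\|\cdot\|$ is the maximum norm on vectors and the largest absolute row sum on matrices.

Our algorithms run on a random access machine with $O(\log N)$-bit words. We take $p$ and $\eps$ to be rational, and running times omit a factor polynomial in their bit lengths. Remark~\ref{rem:real} deals with irrational $p$. The \emph{average} error probability of a code is its error probability on a uniformly random message.

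\textbf{Information.}
For a random word $X$, let $I(X)$ be the mutual information between $X$ and its output under $\mathrm{BDC}_p$. Let $C_n$ be the maximum of $I(X)$ over $X\in\{0,1\}^n$. Telling the receiver where the output of $X$ ends shows that $I(XX')\le I(X)+I(X')$. So for a stationary process $X=X_1X_2\cdots$ the limit $\bar I(X)=\lim I(X_1^n)/n$ exists, and
\begin{equation}\label{eq:fekete}
I(X_1^n)\ge n\bar I(X)\qquad\text{for all }n.
\end{equation}
Dobrushin's theorem~\cite{Dob67} states that $C(p)=\lim C_n/n=\sup_X\bar I(X)$, where $X$ ranges over stationary processes. By subadditivity, $C_n\ge nC(p)$. We write $\bar H$ for entropy rate. We often use the fact that side information taking at most $t$ values increases a mutual information by at most $\log t$.

\textbf{Trellises.}
A \emph{trellis of width $w$} for a random word $X\in\{0,1\}^n$ consists of rational $w\times w$ matrices $A^{(i)}_b$, a rational row vector $u$ and a rational column vector $v$ with
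\[
\Pr[X=x]=uA^{(1)}_{x_1}\cdots A^{(n)}_{x_n}v\qquad\text{for all }x\in\{0,1\}^n .
\]
The entries are allowed to be negative.

\textbf{Concentration and Polarization.}
We use Hoeffding's inequality: the average of $t$ independent variables with values in $[0,1]$ exceeds its mean by $\delta$ with probability at most $e^{-2\delta^2t}$, and likewise for the lower tail.

For $m$ a power of two, let $P_m$ be Ar\i kan's polar transform~\cite{Ari09}, an $m\times m$ matrix over $\mathbb F_2$ that is its own inverse. We need the following form of the known results on the speed of polarization. Appendix~\ref{app:polar} derives it from~\cite{GX15}.

\begin{lemma}\label{lem:polar}
There are absolute constants $\beta>0$ and $m_0$ such that the following holds for all powers of two $m\ge m_0$. Let $(S_i,V_i)$, $1\le i\le m$, be i.i.d.\ pairs, where $S_i$ is a bit and $V_i$ takes finitely many values. Let $U=P_mS$. Then for all but at most $m^{1-\beta}$ indices $j$, the entropy $H(U_j\mid U_{<j},V_1^m)$ is within $m^{-10}$ of $0$ or of $1$.
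\end{lemma}

\section{A near-optimal input for $p$ approaching 0}\label{sec:input}

In this section we prove the following theorem.

\begin{theorem}\label{thm:input}
There are absolute constants $c_1>0$ and $r_0$ with the following property. Let $p\le\frac12$, and let $r$ be a multiple of $50$ with $r_0\le r\le c_1/h(p)$. In time $2^{O(r)}$ one can compute a rational number $R$, a rational row vector $\pi$ and rational matrices $A_0,A_1$ of dimension $2^{4r}$ such that
$\Pr[X_1^n=x]=\pi A_{x_1}\cdots A_{x_n}\one$
defines a stationary process $X$, and
\[
R\ \le\ \bar I(X)\ \le\ C(p)\ \le\ R+2^{-r/2}.
\]
\end{theorem}

We take $c_1$ sufficiently small and $r_0$ sufficiently large. Since $p\le h(p)\le c_1/r$, both $p$ and $pr$ are then below any absolute constant we need. All implied constants in this section are absolute.

\textbf{Notation.}
For an infinite input $X$, let $D_i$ be the indicator that $X_i$ is deleted, and let $T_1<T_2<\cdots$ be the surviving positions. The output is $Y=X_{T_1}X_{T_2}\cdots$. It is stationary whenever $X$ is, because the gaps $T_{t+1}-T_t$ are i.i.d.\ and independent of $X$. Let $Y^{(n)}$ be the output of $X_1^n$. Let $V$ be the first $r$ bits of $Y^{(2r)}$, or all of $Y^{(2r)}$ if it is shorter. Define
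\[
\varphi(x)=H(D_1\mid V,\ X=x).
\]
This function depends only on $x_1^{2r}$, and $0\le\varphi\le h(p)$. Call $X$ \emph{flat} if $\Pr[X_1^{2r}=x]\le 2\cdot2^{-2r}$ for every $x$.

\subsection{A local formula for the information rate}

\begin{lemma}\label{lem:local}
Every stationary $X$ satisfies
\[
\bar I(X)\le q\bar H(Y)-h(p)+\E\varphi(X)+O(r2^{-r}).
\]
If $X$ is also flat, then
\[
\bar I(X)\ge q\bar H(Y)-h(p)+\E\varphi(X)-O(r2^{-0.7r}).
\]
\end{lemma}

\begin{proof}
The words $Y^{(n)}$ and $Y_1^{\lfloor qn\rfloor}$ are both prefixes of $Y$, and their lengths differ by $O(\sqrt n)$ in expectation. Hence $H(Y^{(n)})=qn\bar H(Y)+o(n)$. Since $Y^{(n)}$ is a function of $X$ and $D_1^n$,
\[
H(Y^{(n)}\mid X)=nh(p)-\sum_{i=1}^nH(D_i\mid D_{<i},X,Y^{(n)}).
\]
Given $X$ and $D_{<i}$, knowing $Y^{(n)}$ is the same as knowing the output of $X_i^n$. By stationarity, the $i$th summand is therefore $d_{n-i+1}$, where $d_n=H(D_1\mid X,Y^{(n)})$. Thus
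\[
\bar I(X)=q\bar H(Y)-h(p)+\lim_{n\to\infty}\frac{d_1+\dots+d_n}{n},
\]
and it suffices to compare $d_n$ with $\E\varphi(X)=H(D_1\mid X,V)$ for $n\ge2r$.

Put $\ell=r+r/50$. If $T_r>\ell$ then more than $r/50$ of the first $\ell$ bits are deleted. As $p$ is small,
\begin{equation}\label{eq:few}
\Pr[T_r>\ell]\le 2^\ell p^{r/50}\le2^{-r}.
\end{equation}
When $T_r\le\ell$, the word $V$ consists of the first $r$ bits of $Y^{(n)}$. Since $V$ takes fewer than $2^{r+1}$ values, Fano's inequality gives $H(V\mid Y^{(n)})=O(r2^{-r})$. The first claim now follows from
\[
d_n\le H(D_1\mid X,V)+H(V\mid Y^{(n)}).
\]

For the second claim, call $x\in\{0,1\}^\ell$ \emph{rigid} if the following holds: whenever $i_1<\dots<i_r$ and $j_1<\dots<j_r$ satisfy $x_{i_t}=x_{j_t}$ for all $t$, there is a $t$ with $i_t=j_t$. Fix two increasing sequences with $i_t\ne j_t$ for all $t$. The numbers $\max(i_t,j_t)$ are distinct, so each equation $x_{i_t}=x_{j_t}$ determines a new bit of $x$ from an earlier bit. A fraction $2^{-r}$ of all words satisfy these equations. Since $\binom{\ell}{r}\le2^{\ell h(1/51)}\le2^{0.15r}$, at most a fraction $2^{-0.7r}$ of all words are not rigid.

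Let $\mathcal E$ be the event that $X_1^\ell$ is rigid and $T_r\le\ell$, and let $J$ be its indicator. By flatness and~\eqref{eq:few}, $\eta:=1-\Pr[\mathcal E]\le3\cdot2^{-0.7r}$.

We claim that $D_1$ and $Y^{(n)}$ are independent given $\mathcal E$, $X=x$ and $V=v$. Under this conditioning, $(T_1,\dots,T_r)$ ranges over the embeddings of $v$ as a subsequence of $x_1^\ell$, with probability proportional to $p^{T_r}$. Every embedding lies coordinatewise between the leftmost and the rightmost one. By rigidity, these two agree at some index $t$, so $T_t$ is constant. An embedding is therefore a free choice of a part up to index $t$ and a part from index $t$ on, and its weight depends only on the second part. Hence $T_1$ and $T_r$ are independent. The bit $D_1$ is a function of $T_1$. The word $Y^{(n)}$ is a function of $T_r$ and of the deletions after position $T_r$, which are fresh. This proves the claim.

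It follows that
\[
d_n\ \ge\ H(D_1\mid X,V,J,Y^{(n)})\ \ge\ H(D_1\mid X,V,J)-\eta\ \ge\ H(D_1\mid X,V)-h(\eta)-\eta,
\]
and $h(\eta)+\eta=O(r2^{-0.7r})$.
\end{proof}

The next lemma replaces $\varphi(X)$ by a function of the output. From now on, $K=4r$.

\begin{lemma}\label{lem:g}
There is a function $g(y)$, depending only on $y_1^K$, with $|g|\le2h(p)$ and
\[
\bigl|\E[g(Y)\mid X=x]-\varphi(x)\bigr|\le2^{-2r}\qquad\text{for every }x.
\]
\end{lemma}

\begin{proof}
Let $s=2r$, and for an infinite word $y$ put
\begin{equation}\label{eq:g}
g^*(y)=\sum_{1\le t_1<\dots<t_s}q^{-s}(-p/q)^{t_s-s}\,\varphi(y_{t_1}\cdots y_{t_s}).
\end{equation}
In terms of the gaps $e_i=t_i-t_{i-1}\ge1$, with $t_0=0$, the coefficient is $\prod_i q^{-1}(-p/q)^{e_i-1}$. So for $0\le z<q/p$,
\begin{equation}\label{eq:abs}
\sum_{t_1<\dots<t_s}q^{-s}(p/q)^{t_s-s}z^{t_s-s}=(q-pz)^{-s}.
\end{equation}
Taking $z=1$ shows that~\eqref{eq:g} converges absolutely, which justifies the rearrangements below.

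Substitute $y=Y$ and take the expectation given $X=x$. The term indexed by $(t_i)$ reads $x$ at the positions $T_{t_i}$. With $T_0=0$, the gaps $T_{t_i}-T_{t_{i-1}}$ are independent and have generating functions $\psi(z)^{e_i}$, where $\psi(z)=qz/(1-pz)$. The total weight placed on input positions with gaps $f_1,\dots,f_s$ is thus the product over $i$ of the coefficient of $z^{f_i}$ in
\[
\sum_{e\ge1}q^{-1}(-p/q)^{e-1}\psi(z)^e=\frac{\psi(z)}{q+p\psi(z)}=z .
\]
So the positions $1,\dots,s$ receive weight $1$ and all other tuples receive weight $0$. That is, $\E[g^*(Y)\mid X=x]=\varphi(x)$.

Let $g$ be the part of~\eqref{eq:g} with $t_s\le 2s=K$. By~\eqref{eq:abs} with $z=1$, we have $|g|\le(1-2p)^{-s}h(p)\le2h(p)$. By~\eqref{eq:abs} with $z=4$, we have $|g-g^*|\le(4(1-5p))^{-s}\le2^{-s}$.
\end{proof}

\subsection{Inverting the channel}

By a \emph{chain of order $K$} we mean a Markov chain on $\{0,1\}^K$ that in each step emits a bit, appends it to the state, and drops the oldest bit of the state. The chain is \emph{$\theta$-fair} if, from every state and for every $j$, it emits each word of length $j$ with probability between $2^{-j}e^{-\theta(j+K)}$ and $2^{-j}e^{\theta(j+K)}$.

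\begin{lemma}\label{lem:invert}
Consider a $\theta$-fair chain of order $K$, where $K(\theta+p)\le1/100$. Let $M=M_0+M_1$ be its transition matrix, where $M_b$ contains the transitions that emit $b$. Let $\pi$ be its stationary distribution, and put
\[
B=(qI+pM)^{-1},\qquad A_b=BM_b .
\]
Then $\mu(x)=\pi A_{x_1}\cdots A_{x_j}\one$ gives the law of the prefixes of a flat stationary process $X$. The output of $X$ under $\mathrm{BDC}_p$ is distributed as the bits emitted by the chain started from $\pi$.
\end{lemma}

\begin{proof}
We have $B=\sum_{i\ge0}q^{-1}(-p/q)^iM^i$, so $\|B\|\le1/(1-2p)$. The matrix $A=A_0+A_1=BM$ satisfies $A\one=\one$ and $\pi A=\pi$. Hence $\mu(x0)+\mu(x1)=\mu(x)=\mu(0x)+\mu(1x)$, and $\mu$ equals $1$ on the empty word. So $\mu$ defines a stationary process as soon as it is nonnegative.

\emph{Comparison with fair coins.} For a word $x$ of length $j$, let $F_x=2^jA_{x_1}\cdots A_{x_j}$. Write $M_y=M_{y_1}M_{y_2}\cdots$ for a finite word $y$. Expanding each factor $B$ gives
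\[
F_x=2^j\sum_{z_1,\dots,z_j\in\{0,1\}^*}q^{-j}(-p/q)^{|z_1|+\dots+|z_j|}\,M_{z_1x_1\cdots z_jx_j}.
\]
Let $M^\circ_y$ and $F^\circ_x$ be the same matrices for the chain that emits independent uniform bits. Then $F_x^\circ\one=\one$. For $j\le2K$ we have $\|F^\circ_x\|\le(1-2p)^{-j}\le2$. For $j\ge K$ all rows of $F^\circ_x$ are equal, because the state reached after emitting at least $K$ given bits does not depend on the starting state.

Each row of $M_y$ has a single nonzero entry, in the same place as in $M_y^\circ$. Fairness gives $\|M_y-M^\circ_y\|\le2^{-|y|}(e^{\theta(|y|+K)}-1)$. We sum this over $z_1,\dots,z_j$, grouped by their lengths $i_1,\dots,i_j$, and write $i=i_1+\dots+i_j$. For $j\le2K$ we get
\begin{align*}
\|F_x-F_x^\circ\|
&\le\sum_{i_1,\dots,i_j\ge0}q^{-j}(p/q)^{i}\bigl(e^{\theta(j+i+K)}-1\bigr)\\
&=e^{\theta(j+K)}(q-pe^\theta)^{-j}-(q-p)^{-j}
\ \le\ e^{5K(\theta+p)}-1\ <\ \frac1{10}.
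\end{align*}
Thus all entries of $F_x\one$ lie in $[0.9,1.1]$, and
\begin{equation}\label{eq:short}
0.9\cdot2^{-j}\le\mu(x)\le1.1\cdot2^{-j}\qquad\text{for } j\le2K.
\end{equation}

\emph{Positivity for long words.} Let $\mathcal K$ be the set of vectors $t(\one+f)$ with $t>0$ and $\|f\|\le\frac14$. Suppose $K\le j\le2K$ and $\|f\|\le\frac14$. Then $F_x^\circ f=u\one$ for a number $u$ with $|u|\le\frac12$. Therefore
\[
F_x(\one+f)=(1+u)\one+f',\qquad \|f'\|\le\frac1{10}\cdot\frac54=\frac18\le\frac{1+u}{4}.
\]
So $F_x$ maps $\mathcal K$ into itself. Any word $x$ of length greater than $2K$ can be cut into pieces with lengths between $K$ and $2K$. Hence $F_x\one\in\mathcal K$, and $\mu(x)>0$. The process $X$ therefore exists, and it is flat by~\eqref{eq:short}.

\emph{The output.} Summing over the number $i_t$ of bits deleted just before the $t$th survivor,
\[
\Pr[Y_1^j=y]=\sum_{i_1,\dots,i_j\ge0}\pi\prod_{t=1}^j\bigl(q(pA)^{i_t}A_{y_t}\bigr)\one
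=\pi\prod_{t=1}^j\bigl(q(I-pA)^{-1}A_{y_t}\bigr)\one .
\]
The series converges because $p\|A\|<1$. Now $I-pA=B(qI+pM)-pBM=qB$, so $q(I-pA)^{-1}A_b=M_b$. Hence $\Pr[Y_1^j=y]=\pi M_y\one$.
\end{proof}

\subsection{Choosing the output}

\begin{proof}[Proof of Theorem~\ref{thm:input}]
We maximize $q\bar H(Y)+\E g(Y)$ by the classical Perron--Frobenius construction. Index a matrix $L$ by $\{0,1\}^K$. Set $L(\sigma,\sigma')=2^{g(\sigma')/q}$ if $\sigma'=\sigma_2^Kb$ for a bit $b$, and $L(\sigma,\sigma')=0$ otherwise. Let $\lambda$ be the Perron eigenvalue of $L$ and $v$ a positive right eigenvector. Then
\[
Q(\sigma,\sigma')=\frac{L(\sigma,\sigma')\,v(\sigma')}{\lambda\, v(\sigma)}
\]
is the transition matrix of a chain of order $K$. Put $\Phi=q\log\lambda-h(p)$. For any stationary $Y$, the terms involving $v$ cancel in expectation, so
\begin{equation}\label{eq:cross}
\E\bigl[-\log Q(Y_1^K,Y_2^{K+1})\bigr]=\log\lambda-\E g(Y)/q .
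\end{equation}

\emph{Upper bound.} The left side of~\eqref{eq:cross} is at least $H(Y_{K+1}\mid Y_1^K)\ge\bar H(Y)$. Thus $q\bar H(Y)+\E g(Y)\le q\log\lambda$. Applying Lemmas~\ref{lem:local} and~\ref{lem:g} to every stationary input gives
\begin{equation}\label{eq:upper}
C(p)\le\Phi+O(r2^{-r}).
\end{equation}

\emph{Lower bound.} Let $\gamma=2h(p)$. The nonzero entries of $L$ lie in $[e^{-\gamma},e^\gamma]$, and so does $\lambda/2$. There is exactly one path of length $K$ from any state to any state. So all entries of $L^K$ lie in $[e^{-\gamma K},e^{\gamma K}]$, and any two entries of $v$ have ratio at most $e^{2\gamma K}$. The factors of $v$ telescope along a path, so $Q$ is $2\gamma$-fair.

Let $M$ be a rational stochastic matrix whose entries are within a factor $\exp(2^{-r})$ of those of $Q$. It is $\theta$-fair for $\theta=2\gamma+2^{-r}$, and
\[
K(\theta+p)\le20c_1+4r2^{-r}\le1/100 .
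\]
Lemma~\ref{lem:invert} gives a flat stationary input $X$ whose output $Y$ is emitted by $M$. For this output, $\bar H(Y)=\E[-\log M(Y_1^K,Y_2^{K+1})]$, which is within $O(2^{-r})$ of~\eqref{eq:cross}. Lemmas~\ref{lem:local} and~\ref{lem:g} now give
\begin{equation}\label{eq:lower}
\bar I(X)\ge\Phi-O(r2^{-0.7r}).
\end{equation}
By~\eqref{eq:upper} and~\eqref{eq:lower}, any rational $R$ within $2^{-r}$ of $\Phi-2^{-r/2-1}$ satisfies the theorem when $r\ge r_0$.

\emph{Runtime.} Each value of $\varphi$ and of $g$ is a sum of $2^{O(r)}$ terms, so $L$ can be computed to $\poly(r)$ digits in time $2^{O(r)}$. The entries of $L^K$ are within a factor $2$ of each other. By Birkhoff's contraction theorem, each step of power iteration with $L^K$ therefore shrinks the error by a constant factor. This yields $\lambda$ and $v$ to the accuracy needed, and so $R$ and a matrix $M$ with $O(r)$-bit entries. Finally, $\pi$, $A_0$ and $A_1$ are found by exact linear algebra in dimension $2^{4r}$.
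\end{proof}

\section{Efficient codes with rate approaching capacity}

\subsection{Construction}\label{sec:code}

We now show, for every $p$, that an input with a small trellis yields a code with polynomial gap to its information rate.

\begin{theorem}\label{thm:code}
There is an absolute constant $a_1$ with the following property. Let $\eps\in(0,\frac12)$, $n\ge\eps^{-a_1}$ and $n^{13}\le N\le n^{14}$. Suppose we are given a trellis for $X\in\{0,1\}^n$ and a rational $R$ with $I(X)\ge nR$. Then there is a code of length $N$ and rate at least $R-10\eps$ whose average error probability on $\mathrm{BDC}_p$ is at most $2^{-\sqrt n}$. It is constructed, encoded and decoded deterministically, in time polynomial in $N$ and the size of the given data.
\end{theorem}

We may assume $R>10\eps$, since otherwise a code with one codeword suffices. As $I(X)\le qn$, we then have $q>10\eps$ and $\eps<1/10$. We take $a_1$ large, so that $n$ exceeds each of the absolute constants and fixed powers of $1/\eps$ needed below.

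\textbf{Frames.}
Let $G=\lceil\eps n\rceil$. The \emph{frame} of $x\in\{0,1\}^n$ is $1^Gx\,0^G$, and its length is $\ell=n+2G\le(1+3\eps)n$. We call $1^G$ and $0^G$ its \emph{buffers}. Let $Z$ be the channel output of the frame of $X$. The output of $X$ is determined by $Z$ and the numbers of survivors in the two buffers, so
\begin{equation}\label{eq:frame}
I(X;Z)\ge I(X)-2\log(G+1)\ge n(R-\eps).
\end{equation}
Let $m$ be the power of two with $n\le m<2n$, and let $k=\lceil mn(R-2\eps)\rceil$. We first build an inner code that uses a shared seed and is told where the frame outputs begin and end.

\begin{lemma}\label{lem:inner}
There are deterministic polynomial time algorithms $\mathrm{Enc}$ and $\mathrm{Dec}$, both reading a seed of $\rho=O(n^{10})$ bits, with the following properties. $\mathrm{Enc}$ maps $k$ bits to $m$ frames, and $\mathrm{Dec}$ maps the $m$ separate outputs of these frames to $k$ bits. If the seed and the $k$ bits are independent and uniform, then $\mathrm{Dec}$ recovers the $k$ bits with probability at least $1-\eps/2$.
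\end{lemma}

\begin{proof}
Consider an $m\times n$ matrix whose rows are independent copies of $X$, and let $\mathbf Z$ be the list of outputs of their frames. Apply $P_m$ to every column, and read the result column by column as $U_1,\dots,U_{mn}$. This map is a bijection. Put
\[
\alpha_j=H(U_j\mid U_{<j}),\qquad \alpha'_j=H(U_j\mid U_{<j},\mathbf Z).
\]
By the chain rule and~\eqref{eq:frame}, $\sum_j(\alpha_j-\alpha'_j)=mI(X;Z)\ge mn(R-\eps)$.

Apply Lemma~\ref{lem:polar} twice to each column. The first time, the side information of a row is its part in the earlier columns. The second time, it also includes the output of the row's frame. Outside a set of at most $2mn\cdot m^{-\beta}$ indices, both $\alpha_j$ and $\alpha_j'$ are then within $m^{-10}$ of $\{0,1\}$. Call $j$ \emph{clean} if $\alpha_j\ge1-m^{-10}$ and $\alpha'_j\le m^{-10}$. An index that is neither exceptional nor clean has $\alpha_j-\alpha'_j\le m^{-10}$. Since $2m^{-\beta}+m^{-10}\le\eps$, there are at least $k$ clean indices.

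Let $\pi_j=\Pr[U_j=1\mid U_{<j}]$, and let $\hat U_j$ be the more likely value of $U_j$ given $(U_{<j},\mathbf Z)$. Ties, and conditions of probability zero, are handled by a fixed rule. Define
\[
\delta_j=\E\bigl|\pi_j-\tfrac12\bigr|+\Pr[\hat U_j\ne U_j].
\]
The first term is at most $\sqrt{1-\alpha_j}$ by Pinsker's inequality, and the second is at most $\alpha_j'$. So $\delta_j\le m^{-3}$ for clean $j$.

\emph{Computing $\pi_j$ and $\hat U_j$.} Extend the trellis $(u,A^{(i)}_b,v)$ to the frame, using identity and zero matrices at buffer positions. Given a prefix of a row, replace $A^{(i)}_b$ by zero whenever $b$ contradicts the prefix. Given an output $z$, define row vectors by $w_{0,0}=u$, $w_{0,t}=0$ for $t>0$, and
\[
w_{i,t}=p\,w_{i-1,t}\bigl(A_0^{(i)}+A_1^{(i)}\bigr)+q\,w_{i-1,t-1}A^{(i)}_{z_t},
\]
where the last term is absent for $t=0$. Then $w_{\ell,|z|}v$ is the joint probability of the prefix and the output $z$. The probability of the prefix alone is a plain matrix product. These identities use only linearity, so negative entries do no harm.

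Given the earlier columns, with or without $\mathbf Z$, the bits of the current column are independent, and we can now compute their biases. Ar\i kan's successive cancellation recursion~\cite{Ari09} then gives $\pi_j$ and $\hat U_j$. Exact arithmetic takes polynomial time, because the joint probabilities in this recursion have the product of the $m$ denominators of the biases as a common denominator.

\emph{The algorithms.} For now let the seed be a list of independent uniform reals in $[0,1)$. Each real simulates one biased coin by comparison with a threshold. Both algorithms use the first part of the seed to draw $m^7$ independent samples of $(U,\mathbf Z)$. They estimate each $\delta_j$ by its sample mean, and let $\mathcal I$ be the set of the $k$ indices with the smallest estimates. The rest of the seed is $\omega_1,\dots,\omega_{mn}$.

$\mathrm{Enc}$ generates $U_1,\dots,U_{mn}$ in order. For $j\in\mathcal I$, it takes $U_j$ to be the next message bit. For $j\notin\mathcal I$, it sets $U_j=1$ exactly when $\omega_j<\pi_j$. It then inverts the transform and outputs the frames of the $m$ rows. $\mathrm{Dec}$ also works in order, using its own earlier decisions for $U_{<j}$. It takes $\hat U_j$ for $j\in\mathcal I$, and follows the encoder's rule for $j\notin\mathcal I$.

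\emph{Error probability.} By Hoeffding's inequality, all estimates are accurate to within $m^{-3}$ except with probability $2^{-\Omega(m)}$. In that case $\delta_j\le3m^{-3}$ for all $j\in\mathcal I$. Fix such a set $\mathcal I$.

The algorithms never read $\omega_j$ for $j\in\mathcal I$. We may therefore take the message bit at position $j$ to be the indicator of $\omega_j<\frac12$. Compare the encoder with an ideal one that uses the rule $\omega_j<\pi_j$ at every index and sees the same deletions. The ideal encoder produces $(U,\mathbf Z)$ with exactly the law defined above. The two encoders first differ at $j\in\mathcal I$ with probability at most $\E|\pi_j-\frac12|$, and they cannot first differ elsewhere. If they never differ and the decoder fails, its first mistake is at some $j\in\mathcal I$ with $\hat U_j\neq U_j$ in the ideal experiment. So the failure probability is at most $\sum_{j\in\mathcal I}\delta_j\le3/m$.

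Finally, truncate each of the $O(m^9)$ reals to $n$ binary digits. The seed then has $O(n^{10})$ bits, and the outcome of some coin changes with probability $O(m^92^{-n})$. The total failure probability is at most $4/m\le\eps/2$.
\end{proof}

\textbf{The code.}
Let $B$ be the largest multiple of $2n$ with $(2n\rho+Bm)\ell+G\le N$. Then
\begin{equation}\label{eq:B}
Bm\ell\ge N-O(n^{12})\ge(1-\eps)N .
\end{equation}
The outer code is a Reed--Solomon code over $\mathbb F_{2^k}$ with length $B$ and dimension $B'=\lceil(1-2\eps)B\rceil$. It exists because $k\ge n$ and $B\le n^{14}\le2^n$. Its distance exceeds $2\eps B$, so it corrects $\eps B$ errors.

A message consists of $2n$ seeds of $\rho$ bits each, together with $B'$ elements of $\mathbb F_{2^k}$. It is encoded in four steps.
\begin{itemize}
\item \emph{Seeds.} For each seed bit $b$, output the frame of $b^n$.
\item \emph{Outer Code.} Encode the $B'$ field elements. Divide the $B$ resulting symbols into $2n$ consecutive \emph{batches} of equal size.
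\item \emph{Inner Code.} Encode every symbol of the $i$th batch by $\mathrm{Enc}$ with the $i$th seed, and output its $m$ frames.
\item \emph{Padding.} Append ones until the length is $N$. There are at least $G$ of them, and we count the first $G$ as a buffer.
\end{itemize}

\textbf{Rate.}
By~\eqref{eq:B}, the rate is at least
\[
\frac{B'k}{N}\ge\frac{(1-2\eps)(1-\eps)}{1+3\eps}\,(R-2\eps)\ge R-10\eps .
\]

\textbf{Decoding algorithm.}
Let $y$ be the received word. If a step below cannot be carried out, the decoder declares failure.
\begin{itemize}
\item \emph{Splitting.} Suppose the last cut was made after position $i_0$, where initially $i_0=0$. Make the next cut after the first position $i$ with $|i-i_0-q\ell|\le qG/4$ and $y_iy_{i+1}=01$. Repeat until there is one piece for each frame.
\item \emph{Seeds.} Decode each seed bit as the majority bit of its piece.
\item \emph{Inner Decoding.} Run $\mathrm{Dec}$ on the $m$ pieces of each outer symbol, with the seed of its batch.
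\item \emph{Outer Decoding.} Correct up to $\eps B$ errors in the Reed--Solomon code.
\end{itemize}

\textbf{Runtime.}
The field $\mathbb F_{2^k}$ can be constructed deterministically in time $\poly(k)$~\cite{Sho90}. Reed--Solomon encoding and decoding take time $\poly(N)$, and there are at most $N$ calls to the algorithms of Lemma~\ref{lem:inner}.

\textbf{Correctness.}
Let $\mathcal S$ be the event that every buffer keeps more than $qG/2$ bits and every frame output has length within $qG/4$ of $q\ell$. Since $q>10\eps$ and $\ell\le2n$, Hoeffding's inequality and a union bound show that $\mathcal S$ fails with probability at most $4Ne^{-\eps^4n}$.

Suppose that $\mathcal S$ holds and that the previous cut was correct. The true end $i^*$ of the next frame output lies in the search window and has $y_{i^*}y_{i^*+1}=01$. Every other $i$ in the window is within $qG/2$ of $i^*$. So $y_{i+1}=0$ if $i<i^*$, and $y_i=1$ if $i>i^*$. By induction, all cuts are correct. The piece of a seed bit $b$ has length at least $qn>2G$ and contains at most $G$ bits different from $b$. Hence all seeds are correct too.

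Let $F_i$ be the fraction of symbols in batch $i$ on which $\mathrm{Dec}$ fails when it is given the true seed and the true frame outputs. This definition does not involve $\mathcal S$. For a uniform message, the seeds are uniform and independent of each other and of the outer codeword. Moreover, any $B'\ge B/2$ symbols of the outer codeword are independent and uniform. Thus $\E F_i\le\eps/2$ by Lemma~\ref{lem:inner}. The variables $F_1,\dots,F_n$ depend on disjoint seeds, symbols and deletions, so they are independent. The same holds for $F_{n+1},\dots,F_{2n}$. By Hoeffding's inequality, each of these two groups has average at most $\eps$ except with probability $e^{-\eps^2n/2}$.

If $\mathcal S$ holds and both averages are at most $\eps$, the outer decoder sees at most $\eps B$ errors and succeeds. The average error probability is therefore at most
\[
4n^{14}e^{-\eps^4n}+2e^{-\eps^2n/2}\le2^{-\sqrt n}.
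\]
This proves Theorem~\ref{thm:code}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\lfloor N^{1/13}\rfloor$. If $a$ is large enough, then $n\ge(\eps/20)^{-a_1}$ and $N\le n^{14}$, so $\sqrt n\ge N^{1/28}$. We will apply Theorem~\ref{thm:code} with $\eps/20$ in place of $\eps$. It suffices to compute a trellis for some $X\in\{0,1\}^n$, and a number $R\ge C(p)-\eps/2$ with $I(X)\ge nR$.

Suppose $p\le\frac12$ and $\eps\ge2^{-c/h(p)}$. Let $r$ be the least multiple of $50$ that is at least $\max(r_0,2\log(2/\eps))$. Then $r=O(\log(1/\eps))$, so $r\le c_1/h(p)$ if $c$ is small enough. Theorem~\ref{thm:input} and~\eqref{eq:fekete} provide $R$ and the trellis matrices in time $2^{O(r)}=\poly(1/\eps)$. This $R$ is also the promised approximation to $C(p)$.

In general, let $t=\lceil a_2\eps^{-1}\log(1/\eps)\rceil$ for a large absolute constant $a_2$. On inputs of length $t$, the Blahut--Arimoto algorithm started from the uniform distribution comes within $t/j$ bits of $C_t$ after $j$ rounds~\cite{Arim72}. Running $2t$ rounds with $\poly(t)$ digits, we find in time $2^{O(t)}$ a rational distribution for a word $X'\in\{0,1\}^t$ with $I(X')\ge C_t-1\ge tC(p)-1$. Let $X$ consist of $\lfloor n/t\rfloor$ independent copies of $X'$, padded with zeros. It has a trellis of width $2^t$, whose state is the prefix of the current copy. The output length of each copy takes at most $t+1$ values, so
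\[
\frac{I(X)}n\ \ge\ \frac{\lfloor n/t\rfloor}{n}\bigl(I(X')-\log(t+1)\bigr)\ \ge\ C(p)-\frac{1+\log(t+1)}{t}-\frac tn\ \ge\ C(p)-\frac\eps4 .
\]
Let $R$ approximate the second expression from below to within $\eps/4$.
\end{proof}

\subsection{An Alternative Construction with Linear Time Decoding}

We now prove Theorem~\ref{thm:linear}. In this subsection, implied constants may depend on $p$ and $\eps$. Write $C=C(p)>0$. It suffices to achieve rate $C-12\eps$ for $\eps<C/12$. We use two known results.

\begin{theorem}[Spielman~\cite{Spi96}; see also~\cite{GI05}]\label{thm:spielman}
For every $\eps>0$ there are $\delta>0$ and an explicit infinite family of binary codes of rate at least $1-\eps$ that can be encoded, and decoded from a $\delta$ fraction of substitutions, in linear time.
\end{theorem}

For jointly distributed finite random variables, write $\imath(X;Z)=\log(P(Z\mid X)/P(Z))$, where $P$ denotes their probability mass functions.

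\begin{lemma}[Feinstein~\cite{Fei54}]\label{lem:feinstein}
Let $Z$ be the output of a finite channel on a random input $X$. For every integer $\kappa\ge1$ and every $\gamma>0$, there is a code with $2^\kappa$ codewords in the support of $X$ whose error probability, for each message, is at most $\Pr[\imath(X;Z)\le\kappa+\gamma]+2^{-\gamma}$.
\end{lemma}

Feinstein's proof is a greedy algorithm. It produces the encoding and decoding tables in time polynomial in the size of the table of the joint distribution.

\textbf{The inner code.}
Fix $k_0$ and a random word $X'\in\{0,1\}^{k_0}$, with a rational distribution, that always begins with $1$ and satisfies
\[
I(X')-\log(k_0+1)\ge k_0(C-\eps).
\]
Such a word exists for large $k_0$, since placing a $1$ in front of an input costs at most one bit of information. For $k=tk_0$, let $X$ consist of $t$ independent copies of $X'$. Let $S$ be the tuple of their $t$ outputs. Let $Z$ be the \emph{trimmed} output of $X$, in which leading and trailing zeros are removed, as in~\cite{TPFV22,PLW22}.

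The tuple $S$ is determined by $Z$, the $t$ output lengths and the number of leading zeros. So each value of $Z$ comes from at most $\Delta=(k+1)(k_0+1)^t$ values of $S$. It follows that $P(S)\ge2^{-\eps k}P(Z)/\Delta$ except with probability $2^{-\eps k}$. Since also $P(Z\mid X)\ge P(S\mid X)$, outside that event we have
\[
\imath(X;Z)\ge\imath(X;S)-\log\Delta-\eps k .
\]
The variable $\imath(X;S)$ is a sum of $t$ bounded i.i.d.\ terms with mean $I(X')$. By Hoeffding's inequality, $\imath(X;Z)>k(C-4\eps)$ except with probability $2^{-\Omega(k)}$. Lemma~\ref{lem:feinstein}, with $\gamma=\lfloor\eps k\rfloor$, now gives in time $2^{O(k)}$ an inner code of length $k$ that carries $\kappa=\lfloor k(C-5\eps)\rfloor$ bits. Each of its messages is recovered from the trimmed output with probability $1-2^{-\Omega(k)}$. Each codeword has a $1$ among any $k_0$ consecutive positions.

\textbf{The code.}
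Take an outer code of length $n$ from Theorem~\ref{thm:spielman}. Choose $k=\Theta(\log n)$ small enough that the inner tables are built in time $O(n)$. Let $G=\lceil\eps k\rceil$. Choose a constant $b$ with $\eps bk\ge\lceil\log n\rceil+2b$ for large $n$, and put
\[
s=b(\kappa-1)-\lceil\log n\rceil\ \ge\ bk(C-6\eps).
\]
\begin{itemize}
\item \emph{Outer Code.} Encode the message and cut the result into chunks of $s$ bits, padding the last chunk.
\item \emph{Addresses.} Prefix each chunk with its index, written in $\lceil\log n\rceil$ bits. Cut the result into $b$ strings of $\kappa-1$ bits. Prefix the first string with the flag $1$ and the others with the flag $0$.
\item \emph{Inner Code and Buffers.} Replace each string by $0^Gx\,0^G$, where $x$ is its inner codeword. The $b$ words obtained from one chunk form a \emph{packet}.
\end{itemize}

\textbf{Rate.}
There are $J=\lceil n/s\rceil$ packets, and $N=Jb(k+2G)=\Theta(n)$. For large $n$, the rate is at least $(1-\eps)(C-6\eps)/(1+3\eps)-o(1)\ge C-12\eps$.

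\textbf{Decoding algorithm.}
Remove every maximal run of at least $qG/2$ zeros, and call the remaining pieces \emph{segments}. Decode each segment by table lookup. A segment that is not in the table is decoded as $0^\kappa$. For every decoded string with flag $1$, parse it together with the next $b-1$ strings, if they exist, as an index and a chunk. If the index is valid, write the chunk into an initially zero array at that index. Then run the outer decoder on the array.

\textbf{Runtime.}
There are $O(N/k)$ inner codewords and $O(N/k)$ segments, and each is handled in time $O(k)$. The outer code takes time $O(n)$. So encoding and decoding take time $O(N)$.

\textbf{Correctness.}
Call a packet \emph{good} if all of the following hold, and \emph{bad} otherwise.
\begin{enumerate}
\item Each of its $2b$ buffers keeps at least $qG/2$ bits.
\item In each of its inner codewords, any $\lceil qG/2\rceil$ consecutive positions contain a surviving $1$.
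\item Each of its $b$ trimmed outputs is decoded correctly by the table.
\end{enumerate}
Each condition fails with probability $2^{-\Omega(k)}$. For the first, use Hoeffding's inequality. For the second, the probability is at most $bk\,p^{\lfloor qG/(2k_0)\rfloor}$. The third is the guarantee of the inner code. For a fixed message, packets are bad independently of each other.

The $b$ trimmed outputs of a good packet appear as $b$ consecutive segments, whatever happens to the other packets. They trigger exactly one write, which is correct. Every other segment begins in a bad packet. Consecutive segments are separated by at least $qG/2=\Omega(k)$ bits, so only $O(1)$ segments begin in any one packet. A chunk of the array can be wrong only if its packet is bad or one of these other segments overwrites it. So $f$ bad packets cause $O(f)$ wrong chunks.

Consequently there is a constant $\delta'>0$ such that the outer decoder succeeds unless at least $\delta'J$ packets are bad. This has probability at most $2^J\cdot(2^{-\Omega(k)})^{\delta'J}=2^{-\Omega(N)}$, which proves Theorem~\ref{thm:linear}. \qed

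\begin{remark}\label{rem:real}
Both theorems extend to irrational $p$. For Theorem~\ref{thm:main}, give the algorithms the first $N$ binary digits of $p$. This changes the law of the deletion pattern by at most $N2^{-N}$ in total variation. It changes the capacity by $O(\log N/N)$, since $C_N-\log(N+1)\le NC(p)\le C_N$. Both losses fit within the slack in the proof. For Theorem~\ref{thm:linear}, the inner error probability is at most $2^{-\xi k}$ for a single $\xi>0$ and all deletion probabilities $p'$ near $p$. Design the code for a rational $p'$ so close to $p$ that the probabilities of deletion patterns of length $k$ change by a factor of at most $2^{\xi k/2}$.
\end{remark}

\section{Future work and open questions}

By Theorem~\ref{thm:code}, the only remaining source of superpolynomial dependence on $1/\eps$ is the description of the input. Our input needs $\eps\ge2^{-c/h(p)}$ because Lemma~\ref{lem:invert} asks the output chain to be nearly uniform on all words whose length is about its order. We close with three questions.
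\begin{enumerate}
\item For fixed $p$ and $\eps\to0$, is there an input within $\eps$ of capacity that has a trellis of width $\poly(1/\eps)$, and can it be found in time $\poly(1/\eps)$?
\item How small can the exponent $a$ in Theorem~\ref{thm:main} be made? Can it approach $2$?
\item Does Theorem~\ref{thm:main} hold with a deterministic encoder and an error bound for every message?
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:polar}}\label{app:polar}

For a binary-input symmetric channel $W$, let $H(W)$ be the conditional entropy of a uniform input given the output. Let $Z(W)$ be the Bhattacharyya parameter, and let $W^+$ and $W^-$ be the two polar transforms of $W$. Write $f(W)=\sqrt{H(W)(1-H(W))}$ and $z=Z(W)$. We use the following facts, in which $\Lambda<1$ is an absolute constant:
\begin{gather}
\tfrac12\bigl(f(W^+)+f(W^-)\bigr)\le\Lambda f(W),\qquad z^2\le H(W)\le z,\label{eq:p1}\\
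Z(W^+)=z^2,\qquad z\sqrt{2-z^2}\le Z(W^-)\le2z-z^2 .\label{eq:p2}
\end{gather}
The lower bound on $Z(W^-)$ is from~\cite{KU10}, and the other facts are in~\cite{GX15}. The argument below is the usual passage from rough to fine polarization~\cite{AT09,GX15}, applied at both ends of $[0,1]$.

\begin{proof}
Let $W$ be the symmetric channel $u\mapsto(u\oplus S_1,V_1)$. Send $P_mU'$ through $m$ copies of $W$, where $U'$ is uniform. The output is equivalent to $(U'\oplus U,V_1^m)$, and $U'\oplus U$ is independent of $(U,V_1^m)$. So the $j$th synthetic channel of $W$ has entropy $H(U_j\mid U_{<j},V_1^m)$.

Let $m=2^d$. For a uniform index $j$, the synthetic channel is $W_d$, where $W_0=W$ and $W_{t+1}$ is $W_t^+$ or $W_t^-$ according to a fair coin. Put $z_t=Z(W_t)$ and $\Delta_t=z_t(1-z_t)$. By~\eqref{eq:p1}, $\Delta_t\le f(W_t)$ and $\E\Delta_t\le\Lambda^t$. By Markov's inequality and a union bound,
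\begin{equation}\label{eq:rough}
\Delta_t\le\Lambda^{d/4}\qquad\text{for all } d/2\le t\le d,
\end{equation}
except with probability $\Lambda^{d/4}/(1-\Lambda)$.

By~\eqref{eq:p2}, every step has $\Delta_{t+1}\le2\Delta_t$. Call a step \emph{favorable} if it is a plus step and $z_t\le\frac12$, or a minus step and $z_t>\frac12$. In the first case, $\Delta_{t+1}\le z_t^2\le4\Delta_t^2$. In the second case,
\[
\Delta_{t+1}\le1-z_{t+1}^2\le(1-z_t^2)^2\le16\Delta_t^2 .
\]
Each step is favorable with probability $\frac12$, independently of the past. So at least $d/8$ of the last $\lfloor d/2\rfloor$ steps are favorable, except with probability $2^{-\Omega(d)}$. When this and~\eqref{eq:rough} both hold and $d$ is large,
\[
\Delta_d\le2^d\bigl(16\Lambda^{d/4}\bigr)^{d/8}=2^{-\Omega(d^2)} .
\]
By~\eqref{eq:p1}, we then have $\min(H(W_d),1-H(W_d))\le4\Delta_d\le m^{-10}$. The excluded events have total probability $2^{-\Omega(d)}$, which is at most $m^{-\beta}$ for an absolute $\beta>0$ and all large $m$.
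\end{proof}

\end{document}
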